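\documentclass[a4paper]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\lev}{\mathrm{lev}}
\title{Shortest Paths, Spanners and Hopsets in Dynamic Streams:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elkin and Trehan showed that $(1+\epsilon)$-approximate shortest paths from
$n^{\rho}$ sources can be computed over a dynamic stream in
$\tilde O(n^{1+\rho})$ space, with constantly many passes for unweighted graphs
and polylogarithmically many for weighted ones. They derived this from streaming
constructions of near-additive spanners and hopsets. Assadi, Hoppenworth and
Sundaresan later solved the single-source problem by a simpler method, based on
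multiplicative weights.

In this paper we give a short proof of all three results: for shortest paths,
for spanners and for hopsets. It uses only $\ell_0$-samplers and the offline
greedy spanner. Our algorithm for weighted graphs is a single loop that samples
edges uniformly, and a counting argument takes the place of multiplicative
weights. One construction, with one stretch analysis, then gives both the spanner
and the hopset. The hopbound that we obtain is independent of $n$.
\end{abstract}

\section{Introduction}

\subsection{Streaming Algorithms for Graphs}
A graph streaming algorithm~\cite{FKMSZ} reads the edges of an undirected
$n$-vertex graph $G=(V,E)$ sequentially, possibly several times, and has too
little memory to keep them all. In a \emph{dynamic} stream~\cite{AGMa}, an edge
that was inserted may later be deleted, and $G$ consists of the edges that
survive. The two resources of interest are space and the number of passes.

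\subsection{Distances in Dynamic Streams}
A subgraph $G'$ of $G$ is an \emph{$(\alpha,\beta)$-spanner} if
$d_{G'}(u,v)\le\alpha\, d_G(u,v)+\beta$ for all $u,v$. It is an
\emph{$\alpha$-spanner} if $\beta=0$, and \emph{near-additive}~\cite{EP} if
$\alpha=1+\epsilon$. A set $H$ of weighted edges is a
\emph{$(1+\epsilon,\beta)$-hopset}~\cite{Cohen} if adding it to $G$ shortens no
distance, and every connected pair $u,v$ is joined in $G\cup H$ by a path with at
most $\beta$ edges and length at most $(1+\epsilon)d_G(u,v)$. The hopset is
\emph{path-reporting} if for each of its edges the algorithm can list a path of
$G$ with the same endpoints and the same length.

Ahn, Guha and McGregor~\cite{AGMb} built $(2\kappa-1)$-spanners over dynamic
streams. Becker et al.~\cite{BFKL} obtained stretch $1+\epsilon$ from a single
source in polylogarithmically many streaming passes, by continuous optimization.
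Elkin and Neiman~\cite{ENspan,ENhop} constructed near-additive spanners and
hopsets over insertion-only streams.

Elkin and Trehan~\cite{ET} carried the last two constructions over to dynamic
streams, and deduced $(1+\epsilon)$-approximate shortest paths (henceforth, ASP)
from $n^\rho$ sources. Their proof designs four samplers, builds the hopset one
distance scale at a time, and implements the weight reduction of~\cite{KS} with
connectivity sketches. It takes its stretch analyses from~\cite{ENspan,ENhop}.

The simplest earlier proof that we know for a single source is that of Assadi,
Hoppenworth and Sundaresan~\cite{AHS}. Their algorithm makes $O(k^2/\epsilon)$
passes in space $\tilde O(n^{1+1/k})$ for fixed $\epsilon$, and extends to dynamic
streams. Running it once per source recovers the ASP theorem of~\cite{ET} for
weighted graphs. This does not give constantly many passes for $n^\rho$ sources in
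space $\tilde O(n^{1+\rho})$, nor the spanners or the hopsets.

\subsection{Our Results}
Throughout, $0<\epsilon<1$ and $1/\kappa\le\rho\le1$, logarithms are to base $2$,
and
\begin{equation}\label{eq:beta}
 L=\log(\kappa\rho)+1/\rho,\qquad \beta=(1000L/\epsilon)^{L}.
\end{equation}
All algorithms work over dynamic streams and succeed with high probability
(henceforth, whp), that is, with probability $1-O(n^{-c})$ for any desired
constant $c$.

\begin{theorem}\label{thm:asp}
Let $S$ be a set of $O(n^\rho)$ sources. Then $(1+\epsilon)$-ASP for $S\times V$
can be computed
\begin{enumerate}
\item in unweighted graphs, using $O(\beta)$ passes and $O(n^{1+\rho}\log^4n)$
bits, where $\beta=(1000/(\rho\epsilon))^{1/\rho}$; the same algorithm gives paths
of stretch $(1+\epsilon,\beta)$ for all pairs;
\item in weighted graphs, using $O(\epsilon^{-1}\log^2n)$ passes and
$O(\epsilon^{-2}n^{1+\rho}\log^7n)$ bits.
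\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:span}
A $(1+\epsilon,\beta)$-spanner of an unweighted graph, with
$O(\beta n^{1+1/\kappa})$ edges, can be computed using $O(\beta)$ passes and
$O(n^{1+\rho}\log^4n)$ bits.
\end{theorem}

\begin{theorem}\label{thm:hop}
For every integer $1\le k\le\lceil\log n\rceil$, a path-reporting
$(1+\epsilon,\beta)$-hopset of a weighted graph, with $O(n^{1+1/\kappa}\log n)$
edges, can be computed using $O(Lk^2/\epsilon)$ passes and
$O(\epsilon^{-2}n^{1+\rho+3/k}\log^7n)$ bits.
\end{theorem}

Theorem~\ref{thm:asp} contains the ASP theorems of~\cite[Sections 6 and 9]{ET}.

Theorem~\ref{thm:span} is~\cite[Theorem 1.1]{ET}, whose construction assumes
$1/\kappa\le\rho<1/2$. That theorem displays $\beta$ with no constant in the base.
Its stretch bound, however, is imported from~\cite{ENspan}, where the base carries
an $O(\cdot)$, as it does in~\cite[Section 6]{ET}. We read it in this way, and do
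not claim that $1000$ can be replaced by $1$.

Theorem~\ref{thm:hop} with $k=\lceil\log n\rceil$ implies~\cite[Theorem 1.2]{ET}.
The latter assumes $\rho\le1/2$, so that $L\ge2$, and has hopbound
$\beta'=O(L\log n/\epsilon)^L$. Our hopbound is smaller, our number of passes is
$O(L\beta')$, and our space is $O(\beta'n^{1+\rho}\log^5n)$ bits, within the bounds
stated there. If $k$ and the other parameters are constant, then both the hopbound
and the number of passes in Theorem~\ref{thm:hop} are constant.

\subsection{Technical Overview}
We use the stream for one task. Given a set $A$ of sources and a number $q$, we
find a sparse subgraph that preserves the distance from each vertex to each
source, except where the vertex already has $q$ sources equally close. This is a
form of source detection~\cite{LP}. For $q=|A|$ it is the ASP problem itself.

In unweighted graphs, BFS performs the task up to a bounded depth. In weighted
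graphs we follow the plan of~\cite{AHS}, which builds on Clarkson~\cite{Clarkson}
and Assadi~\cite{Assadi}: solve the problem on a sample, favour the edges that
violate the solution, bound each violation by a spanner, and average over the
rounds. We remove two parts of that proof. First, there are no edge importances,
potential function or weighted samplers. We sample uniformly among the edges that
were violated at least $j$ times, for each $j$, and count. Second, no streaming
spanner algorithm is called, since the same loop finds the spanner. We do not try
to match the factors of $\log n$ and $1/\epsilon$ in the space bound of~\cite{AHS}.

Because the loop handles paths with any number of edges, the hopset needs no
bootstrapping over scales and no weight reduction. We build it offline from the
subgraphs above, by superclustering and interconnection~\cite{EP,TZ}, with the
degree sequence of~\cite{ENspan}. Centers are chosen greedily, as in the density
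nets of~\cite{CDG}. That one construction can serve both for near-additive stretch
and as a hopset was shown in~\cite{HP,ENlin}. Our stretch analysis gives each
vertex a level and jumps along a shortest path, in the manner of Neiman and
Shabat~\cite{NS}. Each jump goes to the last vertex in range with the same level,
which unrolls the induction of~\cite{EP} into a single sum.

\subsection{Outline}
Section~\ref{sec:pre} fixes the model and the task. Sections~\ref{sec:bfs}
and~\ref{sec:wt} solve the task in unweighted and in weighted graphs.
Section~\ref{sec:span} gives the common construction and proves
Theorem~\ref{thm:span}. Sections~\ref{sec:uasp}--\ref{sec:wasp} derive the
remaining results.

\section{Preliminaries}\label{sec:pre}

\subsection{Streaming Model}
The set $V=\{1,\dots,n\}$, $n\ge2$, is known in advance. A pass consists of
$\mathrm{poly}(n)$ insertions and deletions of edges with positive weights
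$\omega$. A deletion carries the weight of the insertion that it cancels. Every
pass ends with the same simple graph $G$. A weight or a distance is charged one
word of $O(\log n)$ bits, as in the aspect-ratio-free bounds
of~\cite[Section 8]{ET}. Nothing else in our bounds depends on the weights. All
subgraphs have vertex set $V$.

\subsection{Samplers and Spanners}
These are the only two results that we cite without proof.

\begin{lemma}[$\ell_0$-sampling~\cite{JST}]\label{lem:l0}
For every constant $c$ there is a one-pass algorithm using $O(\log^3n)$ bits with
the following guarantee. Given $\mathrm{poly}(n)$ updates by $\pm1$ to an
initially zero vector of dimension $\mathrm{poly}(n)$, it returns a uniformly
random nonzero coordinate of the final vector, or reports that there is none, up
to an error of $n^{-c}$ in total variation distance.
\end{lemma}

We run polynomially many samplers, each with fresh coins, so we may treat them as
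exact. Index the coordinates by (edge, weight) pairs, and ignore the updates that
fail a condition fixed before the pass. The sampler then returns a uniform edge of
$G$ among those that satisfy the condition.

\begin{lemma}[Greedy spanner~\cite{ADDJS}]\label{lem:greedy}
For every integer $k\ge1$, every weighted $n$-vertex graph has a $(2k-1)$-spanner
with at most $2n^{1+1/k}$ edges, and the greedy algorithm finds one.
\end{lemma}

\subsection{Truncated Distances}
Fix a set $A\subseteq V$ of \emph{sources} and an integer $1\le q\le n$. In a
graph $F$, order the sources reachable from $v$ by their distance from $v$,
breaking ties by ID. Let $N_F(v)$ consist of the first $q$ of them, or of all of
them if there are fewer. Let $\rad_F(v)$ be the distance to the $q$th one, or
$\infty$ if there is none. For $a\in A$, the \emph{truncated distance} is
\[
 \phi_F(v,a)=\min\{d_F(v,a),\ \rad_F(v)\}.
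\]
Adding edges to $F$ cannot increase $\phi_F$. If $q\ge|A|$, then $\phi_F=d_F$ on
$V\times A$. The triangle inequality, applied to both terms of the minimum, gives
\begin{equation}\label{eq:lip}
 \phi_F(a,a)=0,\qquad \phi_F(v,a)\le\phi_F(u,a)+d_F(u,v).
\end{equation}

\begin{definition}
A subgraph $U\subseteq G$ is an \emph{$(A,q,\eta)$-preserver up to distance $D$} if
$\phi_U(v,a)\le(1+\eta)d_G(v,a)$ for all $v\in V$ and $a\in A$ with
$d_G(v,a)\le D$. We omit $D$ when it is infinite.
\end{definition}

\begin{lemma}\label{lem:skel}
Every graph $F$ has a subgraph $F^\circ$ with at most $nq$ edges such that
$\phi_T=\phi_F$ whenever $F^\circ\subseteq T\subseteq F$.
\end{lemma}
\begin{proof}
For each $v$ and each $a\in N_F(v)\setminus\{v\}$, put into $F^\circ$ the first
edge $(v,u)$ of a shortest path from $v$ to $a$. A source that precedes $a$ in the
order of $u$ also precedes it in the order of $v$, so $a\in N_F(u)$. By induction
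on the distance, $d_T(v,a)=d_F(v,a)$ for all $a\in N_F(v)$. No other source is
closer to $v$ in $T$ than in $F$. Hence $\rad_T=\rad_F$, and the sources outside
$N_F(v)$ have truncated distance $\rad_F(v)$ in both graphs.
\end{proof}

\section{Preservers in Unweighted Graphs}\label{sec:bfs}

\subsection{Algorithm}
We run BFS from all sources, and let each vertex remember at most $q$ of them.
Start with an empty graph $U$ and with lists $B_0(v)=A\cap\{v\}$. Phase
$p=1,\dots,\min\{n,\lfloor D\rfloor\}$ makes two passes.

\textbf{First pass.} Let $X(v)$ be the set of sources that are not in $B_{p-1}(v)$
but are in $B_{p-1}(u)$ for some neighbour $u$ of $v$. This is the support of the
vector that counts such neighbours for each source outside $B_{p-1}(v)$, and each
edge update changes at most $q$ coordinates of that vector by $\pm1$. For every
$v$, draw $\Theta(q\log n)$ samples from $X(v)$. Obtain $B_p(v)$ from $B_{p-1}(v)$
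by adding sampled sources until the list has size $q$ or the samples run out.

\textbf{Second pass.} For every $v$ and every $a\in B_p(v)\setminus B_{p-1}(v)$,
sample an edge $(v,u)$ with $a\in B_{p-1}(u)$, and add it to $U$.

\subsection{Analysis}
\begin{lemma}\label{lem:bfs}
Whp, for all $p$ and $v$, every source in $B_p(v)$ is within distance $p$ of $v$
in $U$. Moreover, if $|B_p(v)|<q$, then $B_p(v)$ contains every source within
distance $p$ of $v$ in $G$.
\end{lemma}
\begin{proof}
Both claims hold for $p=0$, and we use induction on $p$. The first follows from
the second pass. For the second, split $X(v)$ into $\min\{q,|X(v)|\}$ nearly equal
parts. A sample hits a given part with probability at least $1/(2q)$, so whp all
parts are hit. Thus if $|B_p(v)|<q$, then all of $X(v)$ was added, and $B_p(v)$
contains $B_{p-1}(u)$ for $u=v$ and for every neighbour $u$ of $v$. These lists
then have size less than $q$, and the induction hypothesis applies to them.
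\end{proof}

Let $d_G(v,a)=p\le D$. By the lemma, either $a\in B_p(v)$ and $d_U(v,a)\le p$, or
$|B_p(v)|=q$ and $\rad_U(v)\le p$. In both cases $\phi_U(v,a)\le p$. A pass uses
$O(nq\log n)$ samplers, and $U$ has one edge per list entry. We have proved:

\begin{theorem}\label{thm:bfs}
In an unweighted graph, an $(A,q,0)$-preserver up to distance $D$ can be computed
whp using at most $2D$ passes and $O(nq\log^4n)$ bits.
\end{theorem}

\section{Preservers in Weighted Graphs}\label{sec:wt}

\subsection{Algorithm}
Let $0<\eta<1$, and let $1\le k\le\lceil\log n\rceil$ be an integer. Set
\[
 R=k+\lceil 2k^2/\eta\rceil,\qquad \lambda=n^{2/k},\qquad
 b=\lceil nq+2n^{1+1/k}\rceil,\qquad \mu=\lceil 3\lambda Rb\ln n\rceil .
\]
We may assume $\eta\ge1/n$. Otherwise the space allowed in Theorem~\ref{thm:wt}
suffices to store $G$, with one sampler for each pair of vertices.

An edge $e=(u,v)$ \emph{satisfies} a graph $T$ if
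\[
 d_T(u,v)\le(2k-1)\,\omega(e)\qquad\text{and}\qquad
 |\phi_T(u,a)-\phi_T(v,a)|\le\omega(e)\ \text{ for all } a\in A,
\]
where $\infty-\infty=0$. Otherwise $e$ \emph{violates} $T$.

Let $U_0$ be empty. Phase $p=1,\dots,R$ makes one pass.
\begin{enumerate}
\item For $j=0,\dots,k-1$, let $E_{p,j}$ be the set of edges of $G$ that violate at
least $j$ of the graphs $T_1,\dots,T_{p-1}$. Draw $\mu$ independent uniform samples
from each nonempty $E_{p,j}$, and add them to $U_{p-1}$ to form $U_p$.
\item Offline, let $T_p$ be the union of $U_p^\circ$ and a greedy $(2k-1)$-spanner
of $U_p$.
\end{enumerate}
The output is $U_R$. Step 1 can be done by Lemma~\ref{lem:l0}, because the stored
graphs $T_1,\dots,T_{p-1}$ determine which sets an update belongs to. By
Lemmas~\ref{lem:greedy} and~\ref{lem:skel}, $T_p$ has at most $b$ edges and
$\phi_{T_p}=\phi_{U_p}$. So by~\eqref{eq:lip}, every edge of $U_p$ satisfies $T_p$.

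\subsection{Analysis}
\begin{lemma}\label{lem:few}
Whp, every edge of $G$ violates fewer than $k$ of the graphs $T_1,\dots,T_R$.
\end{lemma}
\begin{proof}
Fix $p$, $j$ and the outcome of the earlier phases. Consider a subgraph
$T\subseteq G$ with at most $b$ edges that is violated by more than a
$1/(\lambda R)$ fraction of $E_{p,j}$. All $\mu$ samples from $E_{p,j}$ satisfy $T$
with probability at most $e^{-\mu/(\lambda R)}\le n^{-3b}$. There are at most
$n^{2b}$ such subgraphs, and all samples do satisfy $T_p$. Hence, with probability
at least $1-kRn^{-b}$, for all $p$ and $j$ at most $|E_{p,j}|/(\lambda R)$ edges of
$E_{p,j}$ violate $T_p$.

Let $f_j$ be the number of edges that violate at least $j$ of $T_1,\dots,T_R$, so
that $|E_{p,j}|\le f_j$. An edge whose $(j+1)$st violation occurs in phase $p$
belongs to $E_{p,j}$. Summing over the $R$ phases gives $f_{j+1}\le f_j/\lambda$
for $j<k$. Therefore $f_k\le|E|/n^2<1$.
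\end{proof}

\begin{lemma}\label{lem:avg}
If the conclusion of Lemma~\ref{lem:few} holds, then $U_R$ is an
$(A,q,\eta)$-preserver.
\end{lemma}
\begin{proof}
Every edge of $G$ satisfies one of $T_1,\dots,T_k$. These are subgraphs of $U_k$,
so $U_p$ is a $(2k-1)$-spanner of $G$ for all $p\ge k$.

Let $P$ be a shortest path in $G$ from a source $a$ to a vertex $v$, and let $d$ be
its length. Each edge of $P$ violates fewer than $k$ of the $R-k\ge2k^2/\eta$
graphs $T_{k+1},\dots,T_R$. So for some $p>k$, the edges of $P$ that violate $T_p$
have total weight at most $\eta d/(2k)$. Follow the value of
$\phi_{U_p}(\cdot,a)=\phi_{T_p}(\cdot,a)$ along $P$. It starts at $0$. Across an
edge $e$ that satisfies $T_p$ it grows by at most $\omega(e)$. Across any other
edge it grows by at most $2k\,\omega(e)$, by~\eqref{eq:lip} and the spanner
property. Hence $\phi_{U_R}(v,a)\le\phi_{U_p}(v,a)\le d+\eta d$.
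\end{proof}

The algorithm stores $O(Rk\mu)$ edges of $O(\log n)$ bits each, and runs $k\mu$
samplers at a time. Since $R=O(k^2/\eta)$, $k=O(\log n)$ and
$\mu=O(Rqn^{1+3/k}\log n)$, Lemmas~\ref{lem:few} and~\ref{lem:avg} give:

\begin{theorem}\label{thm:wt}
In a weighted graph, an $(A,q,\eta)$-preserver can be computed whp using
$O(k^2/\eta)$ passes and $O(\eta^{-2}qn^{1+3/k}\log^7n)$ bits.
\end{theorem}

\section{Construction of Near-Additive Spanners}\label{sec:span}
The first two subsections apply to weighted graphs too, and are used again in
Section~\ref{sec:hop}. They take as parameters an error $0\le\eta<1$ and a distance
limit $D\le\infty$. Set
\[
 \ell=\lfloor L\rfloor\ge1,\qquad M=200\ell/\epsilon,\qquad
 \rho_i=\min\{\rho,2^i/\kappa\},\qquad q_i=\lceil n^{\rho_i}\rceil .
\]
By~\eqref{eq:beta}, we have $\beta\ge5^\ell M^\ell$.

\subsection{Superclustering and Interconnection}\label{sec:sai}
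Start with $A_0=V$ and $H=\emptyset$. For $i=0,\dots,\ell$, as long as
$A_i\ne\emptyset$, compute an $(A_i,q_i,\eta)$-preserver $U_i$ up to distance $D$.
By Lemma~\ref{lem:skel} we may prune it to $nq_i$ edges. Below, $N$ and $\rad$
refer to $U_i$, $A_i$ and $q_i$. The rest of phase $i$ is done offline.

\textbf{Interconnection.} For every $v\in A_i$ and $a\in N(v)\setminus\{v\}$, add
to $H$ an edge $(v,a)$ of weight $d_{U_i}(v,a)$.

\textbf{Superclustering.} Scan the vertices $v\in A_i$ with $\rad(v)<\infty$ in
nondecreasing order of $\rad(v)$. Put $v$ into $A_{i+1}$ if $N(v)$ is disjoint from
$N(v')$ for every $v'$ put there earlier.

The weight of each edge of $H$ is the length of a path in a stored subgraph of $G$.
In particular, adding $H$ to $G$ shortens no distance.

\begin{lemma}\label{lem:size}
The set $A_{\ell+1}$ is empty. There are at most $\min\{\ell,\log n\}+1$ phases,
and each adds at most $2n^{1+1/\kappa}$ edges to $H$.
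\end{lemma}
\begin{proof}
The sets $N(v)$, $v\in A_{i+1}$, are disjoint subsets of $A_i$ of size $q_i\ge2$.
This bounds the number of phases, and gives $|A_i|\le n^{1-\sigma_i}$ with
$\sigma_i=\sum_{j<i}\rho_j$. From $\rho_0=1/\kappa$ and $\rho_{i+1}\le2\rho_i$ we
get $\rho_i\le\sigma_i+1/\kappa$ by induction. So phase $i$ adds at most
$|A_i|q_i\le2n^{1+1/\kappa}$ edges.

Let $y=\log(\kappa\rho)\ge0$. Since $2^{-z}\ge1-z$ for $z\ge0$, the ratio
$\rho_i/\rho=\min\{1,2^{i-y}\}$ is at least the length of
$[i,i+1]\cap[y,\infty)$. Hence $\sigma_{\ell+1}\ge\rho(\ell+1-y)>\rho(L-y)=1$, and
$|A_{\ell+1}|<1$.
\end{proof}

\begin{lemma}\label{lem:dich}
Let $u,v\in A_i$ be distinct, at finite distance $d=d_G(u,v)\le D$. Then $H$
contains either an edge $(u,v)$ of weight at most $(1+\eta)d$, or a path from $u$
to $A_{i+1}$ with at most two edges and length at most $4d$.
\end{lemma}
\begin{proof}
We have $\phi_{U_i}(u,v)\le(1+\eta)d$. If $d_{U_i}(u,v)<\rad(u)$, then $v\in N(u)$
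and the first case holds. Otherwise $\rad(u)\le2d$. By the superclustering rule,
some $u'\in A_{i+1}$, possibly $u$ itself, has $\rad(u')\le\rad(u)$ and
$N(u')\cap N(u)\ne\emptyset$. Go from $u$ to $u'$ through a common element.
\end{proof}

\subsection{Stretch Analysis}\label{sec:stretch}
Fix a scale $\Delta>0$ with $2\Delta\le D$; it is used only in the analysis. For
$0\le i\le\ell$ set
\[
 \Delta_i=\Delta/M^{\ell-i},\qquad r_0=0,\qquad r_{i+1}=8\Delta_i .
\]
Thus $r_i\le8\Delta_i/M\le\Delta_i/25$ for $i\le\ell$. Call a vertex
\emph{$i$-near} if $H$ contains a path from it to $A_i$ with at most $2i$ edges and
length at most $r_i$. Every vertex is $0$-near, and none is $(\ell+1)$-near. The
\emph{level} $\lev(v)$ is the least $i\ge0$ such that $v$ is not $(i+1)$-near. So
$v$ is $j$-near for all $j\le\lev(v)$.

\begin{lemma}\label{lem:jump}
Let $i=\min\{\lev(u),\lev(v)\}$, and suppose that $d_G(u,v)\le\Delta_i$. Then $H$
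contains a $u$-$v$ path with at most $4i+1$ edges and length at most
$(1+\eta)d_G(u,v)+6r_i$.
\end{lemma}
\begin{proof}
Say $\lev(u)=i$. Both vertices are $i$-near; let their paths end at $u',v'\in A_i$.
If $u'=v'$, we are done. Otherwise apply Lemma~\ref{lem:dich} to $u',v'$, noting
that $d_G(u',v')\le d_G(u,v)+2r_i\le2\Delta_i\le D$. Its second case would give a
path from $u$ to $A_{i+1}$ with at most $2i+2$ edges and length at most
$r_i+4(\Delta_i+2r_i)\le r_{i+1}$, contrary to $\lev(u)=i$. So its first case
holds, and the path from $u$ through $u'$ and $v'$ to $v$ has length at most
$2r_i+(1+\eta)(d_G(u,v)+2r_i)$.
\end{proof}

Let $P$ be a shortest path of length $d$ in $G$. We split its vertices into
consecutive \emph{segments}. A segment starts at the first unused vertex $u$. If
$\lev(u)=i$, then the segment has level $i$, and it ends at the last vertex of $P$
that has level $i$ and is within distance $\Delta_i$ of $u$. (This may be $u$
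itself.) Lemma~\ref{lem:jump} applies to the two ends of every segment.
Consecutive segments are joined by single edges of $P$, which we call
\emph{links}.

By the choice of the last vertex, any two segments of level $i$ start more than
$\Delta_i$ apart along $P$. So the number $m_i$ of such segments satisfies
\begin{equation}\label{eq:count}
 m_i\le1+\frac d{\Delta_i},\qquad\text{and hence}\qquad
 \sum_{i=0}^{\ell}m_ir_i\le\sum_{i=1}^{\ell}\frac8M(\Delta_i+d)
 \le\frac{\epsilon}{25}(\Delta+d).
\end{equation}

\subsection{Putting Everything Together}
\begin{proof}[Proof of Theorem~\ref{thm:span}]
Let $G$ be unweighted. Take $\eta=0$, $\Delta=M^\ell$ and $D=2\Delta$, and compute
the preservers by Theorem~\ref{thm:bfs}. The spanner $G'$ is obtained by replacing
each edge of $H$ of weight at most $2\Delta$ with its path in the corresponding
$U_i$, and dropping the heavier edges.

Given a shortest path of length $d$ between $x$ and $y$, apply
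Lemma~\ref{lem:jump} to each segment, and also to each link. This is allowed
because $\Delta_j\ge1$ for all $j$. A segment of level $i$ becomes longer by at
most $6r_i$. So does the link that follows it, since one end of that link has level
$i$ and the sequence $r_j$ is increasing. Every replacement path has length at most
$2\Delta$, so it uses no dropped edge. By~\eqref{eq:count},
\begin{equation}\label{eq:span}
 d_{G'}(x,y)\le d+\frac{\epsilon}{2}(d+\Delta)\le(1+\epsilon)d+\beta .
\end{equation}
Since $(\ell+1)\Delta\le\beta$, Lemma~\ref{lem:size} shows that $G'$ has at most
$2\Delta|H|\le4\beta n^{1+1/\kappa}$ edges, and that there are at most
$2D(\ell+1)\le4\beta$ passes. Each preserver is computed in
$O(n^{1+\rho}\log^4n)$ bits, and this space is reused. The graphs $U_i$ and $H$
have $O(n^{1+\rho}\log n)$ edges in total, and $G'\subseteq\bigcup_iU_i$.
\end{proof}

\section{Approximate Shortest Paths in Unweighted Graphs}\label{sec:uasp}
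\begin{proof}[Proof of Theorem~\ref{thm:asp}, part 1]
Compute the spanner $G'$ with $\kappa=1/\rho$, so that $L=1/\rho$. It gives the
claim for all pairs. Add to it an $(S,|S|,0)$-preserver up to distance
$\Delta=M^\ell\le\beta$, computed by Theorem~\ref{thm:bfs}, and find shortest paths
in the union offline. A pair in $S\times V$ at distance $d\le\Delta$ is served
exactly by the preserver. If $d>\Delta$, the first inequality of~\eqref{eq:span}
gives a path of length at most $(1+\epsilon)d$.
\end{proof}

\section{Hopsets with Constant Hopbound}\label{sec:hop}
\begin{proof}[Proof of Theorem~\ref{thm:hop}]
Run the construction of Section~\ref{sec:sai} with $\eta=\epsilon/2$ and
$D=\infty$, computing the preservers by Theorem~\ref{thm:wt}. The bounds on size,
passes and space follow from that theorem and Lemma~\ref{lem:size}. The pruned
graphs $U_i$, which have $O(n^{1+\rho}\log n)$ edges in total, make $H$
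path-reporting.

Given a shortest path of length $d>0$, use Section~\ref{sec:stretch} with
$\Delta=d$. Replace each segment by the path of Lemma~\ref{lem:jump}, and keep the
links. By~\eqref{eq:count}, the resulting path in $G\cup H$ has length at most
\[
 (1+\epsilon/2)\,d+6\cdot\frac{\epsilon}{25}\cdot2d\le(1+\epsilon)d .
\]
Also $m_i\le2M^{\ell-i}$ and $M\ge200$, so its number of edges is at most
\[
 \sum_{i=0}^{\ell}(4i+2)\cdot2M^{\ell-i}\le5M^\ell\le\beta .\qedhere
\]
\end{proof}

\section{Approximate Shortest Paths in Weighted Graphs}\label{sec:wasp}
\begin{proof}[Proof of Theorem~\ref{thm:asp}, part 2]
Apply Theorem~\ref{thm:wt} with $A=S$, $q=|S|$, $\eta=\epsilon$ and
$k=\lceil\log n\rceil$, so that $n^{3/k}\le8$. For $q=|A|$, truncated distances are
ordinary distances. Hence the shortest paths of the preserver, computed offline,
are $(1+\epsilon)$-ASP for $S\times V$.
\end{proof}

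\begin{thebibliography}{99}
\bibitem{AGMa} K.~J. Ahn, S.~Guha and A.~McGregor. Analyzing graph structure via
linear measurements. In \emph{SODA}, 2012.
\bibitem{AGMb} K.~J. Ahn, S.~Guha and A.~McGregor. Graph sketches: sparsification,
spanners, and subgraphs. In \emph{PODS}, 2012.
\bibitem{ADDJS} I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph and J.~Soares. On
sparse spanners of weighted graphs. \emph{Discrete Comput. Geom.}, 9, 1993.
\bibitem{Assadi} S.~Assadi. A simple $(1-\epsilon)$-approximation semi-streaming
algorithm for maximum (weight) matching. In \emph{SOSA}, 2024.
\bibitem{AHS} S.~Assadi, G.~Hoppenworth and J.~Sundaresan. Better bounds for
semi-streaming single-source shortest paths. arXiv:2507.17841, 2025.
\bibitem{BFKL} R.~Becker, S.~Forster, A.~Karrenbauer and C.~Lenzen. Near-optimal
approximate shortest paths and transshipment in distributed and streaming models.
\emph{SIAM J. Comput.}, 50(3), 2021.
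\bibitem{CDG} T.-H.~H. Chan, M.~Dinitz and A.~Gupta. Spanners with slack. In
\emph{ESA}, 2006.
\bibitem{Clarkson} K.~L. Clarkson. Las Vegas algorithms for linear and integer
programming when the dimension is small. \emph{J. ACM}, 42(2), 1995.
\bibitem{Cohen} E.~Cohen. Polylog-time and near-linear work approximation scheme
for undirected shortest paths. \emph{J. ACM}, 47(1), 2000.
\bibitem{ENspan} M.~Elkin and O.~Neiman. Efficient algorithms for constructing very
sparse spanners and emulators. \emph{ACM Trans. Algorithms}, 15(1), 2019.
\bibitem{ENhop} M.~Elkin and O.~Neiman. Hopsets with constant hopbound, and
applications to approximate shortest paths. \emph{SIAM J. Comput.}, 48(4), 2019.
\bibitem{ENlin} M.~Elkin and O.~Neiman. Linear-size hopsets with small hopbound,
and constant-hopbound hopsets in RNC. In \emph{SPAA}, 2019.
\bibitem{EP} M.~Elkin and D.~Peleg. $(1+\epsilon,\beta)$-spanner constructions for
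general graphs. \emph{SIAM J. Comput.}, 33(3), 2004.
\bibitem{ET} M.~Elkin and C.~Trehan. $(1+\epsilon)$-approximate shortest paths in
dynamic streams. arXiv:2107.13309, 2021.
\bibitem{FKMSZ} J.~Feigenbaum, S.~Kannan, A.~McGregor, S.~Suri and J.~Zhang. On
graph problems in a semi-streaming model. \emph{Theoret. Comput. Sci.}, 348, 2005.
\bibitem{HP} S.-E. Huang and S.~Pettie. Thorup--Zwick emulators are universally
optimal hopsets. \emph{Inform. Process. Lett.}, 142, 2019.
\bibitem{JST} H.~Jowhari, M.~Sa\u{g}lam and G.~Tardos. Tight bounds for $L_p$
samplers, finding duplicates in streams, and related problems. In \emph{PODS}, 2011.
\bibitem{KS} P.~N. Klein and S.~Subramanian. A randomized parallel algorithm for
single-source shortest paths. \emph{J. Algorithms}, 25(2), 1997.
\bibitem{LP} C.~Lenzen and D.~Peleg. Efficient distributed source detection with
limited bandwidth. In \emph{PODC}, 2013.
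\bibitem{NS} O.~Neiman and I.~Shabat. A unified framework for hopsets and spanners.
arXiv:2108.09673, 2021.
\bibitem{TZ} M.~Thorup and U.~Zwick. Spanners and emulators with sublinear distance
errors. In \emph{SODA}, 2006.
\end{thebibliography}
\end{document}
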